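# The Freezing Threshold of Nonlinear Bloch Oscillations in the Generalized Discrete Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton released at rest in an infinite Salerno chain is studied for a weak uniform field χ and a weak integrability-breaking term ν. We prove, for the full lattice equation, that its Bloch oscillation freezes at an asymptotically sharp value of χ/|ν|, given by elliptic functions. Above this value the soliton completes a Bloch swing of length of order 1/χ. Below it the soliton stays within one lattice spacing for a time of order (|ν|+χ)⁻². Exact solutions that are frozen for all time exist up to a second, larger value. The dynamical results rest on a Darboux transformation that turns the collective variables into exact coordinates.

## I. Introduction

The generalized discrete nonlinear Schrödinger (GDNLS) equation of Salerno [1] joins the integrable Ablowitz–Ladik (AL) chain [2] to the standard DNLS chain. It is therefore a natural model for studying how solitons respond to a loss of integrability.

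In a uniform field the AL soliton performs exact Bloch oscillations [3], which were later studied in the GDNLS chain [4]. Cao [5] found that a small integrability-breaking term can freeze them, and explained this by trapping in an effective potential. The evidence was numerical integration and an adiabatic approximation that omits radiation, and the boundary of the frozen region was computed numerically. The underlying Peierls–Nabarro potential goes back to [6]. A formal theory of the radiation is given in [7].

The rigorous results known to us concern neighboring questions. They treat stationary solitons without a field [8], the closeness of small AL and DNLS solutions on finite time intervals [9], and special solutions of tilted chains with weak hopping [10]. For the continuum NLS equation, Bambusi and Maspero [11] proved that a soliton keeps its mechanical energy for very long times in a small decaying potential. Two further difficulties arise here. The field makes the energy unbounded below, so radiation running downhill could supply the energy needed to free a trapped soliton. Also, a moving lattice soliton radiates resonantly, and the elementary bound on this radiation is of order one after a single swing.

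This article proves the freezing transition for the full equation and locates it. The results hold for every fixed soliton width, every initial position and both signs of ν.

Section II introduces the model and the threshold. Section III constructs exact collective variables. Section IV states and proves the results on Bloch oscillations, freezing and permanently frozen states. Section V discusses their scope.

## II. The model

With $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}$, the equation is

$$i\dot\psi_n+(1+|\psi_n|^2)(\Delta\psi)_n-2\chi n\psi_n-\nu\,[(\Delta\psi)_n-2\psi_n]\,|\psi_n|^2=0,\qquad n\in\mathbb Z. \tag{1}$$

(The minus sign in the AL hopping term of [5] is a misprint.) By reflection we may take $\chi\ge0$. The small parameter is $\varepsilon=|\nu|+\chi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $\ell^2(\mathbb Z)$.

Setting $u=\sqrt{1-\nu}\,\psi$ and $\gamma=\nu/(1-\nu)$ gives

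$$\dot u=i(1+|u|^2)\Delta u-2i\chi nu+\gamma V(u),\qquad V(u)=2i|u|^2u. \tag{2}$$

Define
$$N=\sum\log(1+|u_n|^2),\qquad M=\sum|u_n|^2,\qquad J=\sum\bar u_nu_{n+1}.$$
Direct differentiation shows that each of the three terms of (2) conserves $N$, that the first conserves $J$, and that

$$\frac{d}{dt}\left(-2\operatorname{Re}J-2\gamma M\right)=-4\chi\operatorname{Im}J. \tag{3}$$

The sequence $e^{2i\chi nt}u_n$ obeys a smooth differential equation in $\ell^2$. Solutions are understood in this sense, and they are global because $N$ is conserved.

The AL solitons are
$$Q_n(p)=\frac{\sinh\beta\;e^{i\theta+ik(n-\xi)}}{\cosh\beta(n-\xi)},\qquad p=(\beta,k,\xi,\theta),$$
where $\beta=2w$ in the notation of [5]. Fix $\beta_0>0$, $\xi_0\in\mathbb R$, $K_0\ge0$ and the sign of $\nu$. We consider all initial conditions with

$$\|\psi(0)-Q(\beta_0,0,\xi_0,0)\|\le K_0\varepsilon. \tag{4}$$

Those of [5] are the case $K_0=0$.

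On a soliton, $M$ equals

$$m(\beta,\xi)=\sum_n\frac{\sinh^2\beta}{\cosh^2\beta(n-\xi)}=m(\beta,0)-\Big(\frac{2\mu\mathsf K\sinh\beta}{\beta}\Big)^2\operatorname{sn}^2(2\mathsf K\xi,\mu). \tag{5}$$

The modulus $\mu$ is fixed by the condition $\mathsf K'/\mathsf K=\pi/\beta$ on the complete elliptic integrals. The second equality holds because both sides have periods $1$ and $i\pi/\beta$, the same double pole, and the same value at $0$.

Write $m(\xi)=m(\beta_0,\xi)$. The effective potential and the threshold are

$$U(\xi)=2\beta_0\chi\xi-\gamma m(\xi),\qquad \Theta=\sup_{x>0}\ \operatorname{sgn}(\nu)\,\frac{m(\xi_0)-m(\xi_0-x)}{2\beta_0x}. \tag{6}$$

Thus $\chi<\Theta|\gamma|$ exactly when $U$ exceeds $U(\xi_0)$ somewhere on the downhill side of $\xi_0$. We have $\Theta>0$ unless $\xi_0$ is a maximum of $-\gamma m$, in which case $\Theta=0$. For $\nu>0$ and a soliton released on a site,

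$$\Theta=\frac{2\mu^2\mathsf K^2\sinh^2\beta_0}{\beta_0^3}\,\max_{x>0}\frac{\operatorname{sn}^2(2\mathsf Kx,\mu)}{x}. \tag{7}$$

## III. Exact collective variables

The Darboux transformation of the AL chain is classical [12]. The idea of using such a map to compare a neighborhood of a soliton with a neighborhood of zero is taken from [13]. We derive the form needed here.

### A. The Darboux map

Let $Z=e^{\beta+ik}$. Given a sequence $r$, consider the equations

$$\sigma_{n+1}=Z\,\frac{\sigma_n+r_n}{d_n},\qquad d_n=1-\bar r_n\sigma_n, \tag{8}$$

$$\dot\sigma_n=i\Gamma_n(\sigma_{n+1}+\sigma_{n-1}),\qquad \Gamma_n=(1+|r_{n-1}|^2)\frac{d_n}{d_{n-1}}, \tag{9}$$

for $\sigma_n$ on the Riemann sphere. We check local identities at generic values and extend them by continuity.

By (8), Eq. (9) is the Riccati equation

$$\dot\sigma_n=i(\sigma_n+r_n)(Z+\bar r_{n-1}\sigma_n)+i(\sigma_n/Z-r_{n-1})d_n. \tag{10}$$

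Suppose $r$ solves the AL equation $\dot r=i(1+|r|^2)\Delta r$. The time derivative of the right side of (8) is then
$$\frac{Z}{d_n^2}\Big[(1+|r_n|^2)\dot\sigma_n+d_n\dot r_n+\sigma_n(\sigma_n+r_n)\dot{\bar r}_n\Big]
=i\,\frac{1+|r_n|^2}{d_n}\Big[Z(\sigma_{n+1}+r_{n+1})+\sigma_nd_{n+1}\Big].$$
This equals $i\Gamma_{n+1}(\sigma_{n+2}+\sigma_n)$, so (10) preserves (8).

Define

$$u_n=\frac{2\sinh\beta\,\sigma_n+(e^\beta+e^{-\beta}|\sigma_n|^2)\,r_n}{1+|\sigma_n|^2}, \tag{11}$$

and put $\hat\sigma=e^{-\beta}\sigma$, $\hat Z=1/\bar Z$ and $\Lambda_n=(1+|\sigma_n|^2)/(1+|\hat\sigma_n|^2)$. Other hatted quantities are formed from $(\hat\sigma,u,\hat Z)$ in place of $(\sigma,r,Z)$. From (11),
$$\hat d_n=d_n/\Lambda_n,\qquad \hat\sigma_n+u_n=e^\beta(\sigma_n+r_n)/\Lambda_n .$$
Hence (8) is equivalent to its hatted version. The identity $|d_n|^2+|\sigma_n+r_n|^2=(1+|\sigma_n|^2)(1+|r_n|^2)$ gives

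$$\frac{1+|r_n|^2}{|d_n|^2}=\frac{1+|\hat\sigma_{n+1}|^2}{1+|\sigma_n|^2},\qquad
\frac{1+|u_n|^2}{|\hat d_n|^2}=\frac{1+|\sigma_{n+1}|^2}{1+|\hat\sigma_n|^2},\qquad
\frac{1+|u_n|^2}{1+|r_n|^2}=\frac{\Lambda_{n+1}}{\Lambda_n}. \tag{12}$$

It follows that $\hat\Gamma_n=\Gamma_n$, so the hatted (9) holds too.

Now repeat the compatibility calculation with hats. The residual $E=\dot u-i(1+|u|^2)\Delta u$ must satisfy $\hat d_nE_n+\hat\sigma_n(\hat\sigma_n+u_n)\bar E_n=0$. Generically the two coefficients have different moduli, so $E=0$. Thus $u$ also solves the AL equation.

### B. Coordinates near the solitons

For small $r\in\ell^2$, Eq. (8) has unique solutions $a_n$ and $1/b_n$ with $a,b$ small in $\ell^2$. They depend smoothly on $(Z,r)$, and $a,b=O(\|r\|)$. This follows from the implicit function theorem, since the shift minus $Z^{\pm1}$ is invertible.

For any other solution, $y_n=(\sigma_n-a_n)/(1-b_n\sigma_n)$ satisfies $y_{n+1}=Zy_n(1+r_nb_n)/(1-\bar r_na_n)$. We therefore set
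$$Y_n=e^{(\beta+ik)(n-\xi)+i\theta},\qquad y_n=Y_n\prod_{j<n}\frac{1+r_jb_j}{1-\bar r_ja_j},\qquad \sigma_n=\frac{y_n+a_n}{1+b_ny_n},$$
and denote the resulting sequence (11) by $u=\Psi(p,r)$. Then $\Psi(p,0)=Q(p)$. We call $r$ the radiation.

The map $\Psi$ is smooth into $\ell^2$. To see this, multiply the numerator and denominator of (11) by $|1+b_ny_n|^2/(1+|Y_n|^2)$. The denominator becomes $1+O(\|r\|)$. The sequence $Y$ then enters only through $Y/(1+|Y|^2)\in\ell^2$, its conjugate, and $|Y|^2/(1+|Y|^2)\in\ell^\infty$.

Since $\Lambda_n$ runs from $1$ to $e^{2\beta}$, Eq. (12) yields

$$N(u)=2\beta+N(r). \tag{13}$$

Each of the following operations acts in the same way on $u$ and on $r$:

- multiplication by $e^{is}$, with $\theta\to\theta+s$;
- the boost $e^{isn}$, with $(k,\theta)\to(k+s,\theta+s\xi)$;
- translation by one site, with $\xi\to\xi+1$;
- conjugation, with $(k,\theta)\to(-k,-\theta)$.

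**Lemma 1.** *For small $r$, $\Psi$ is a local diffeomorphism. With $\bar\partial=\frac12[-\beta^{-1}(\partial_\xi+k\partial_\theta)+i\partial_\theta]$, every variation of $u$ satisfies*

$$-\delta\beta+i\,\delta k=\sum_n\frac{\bar\partial u_n\,\delta\bar u_n-\bar\partial\bar u_n\,\delta u_n}{1+|u_n|^2}. \tag{14}$$

*Proof.* Let $\partial$ be the conjugate operator, so that $\partial y_n=y_n$ and $\bar\partial y_n=0$. By (8), $\partial\sigma_{n+1}=Z(1+|r_n|^2)d_n^{-2}\,\partial\sigma_n$. Put
$$h_n=\frac{2\sinh\beta\;\overline{\partial\sigma_n}}{(1+|\sigma_n|^2)(1+|\hat\sigma_n|^2)} .$$
Equation (12) gives $h_{n+1}\hat Z(1+|u_n|^2)\hat d_n^{-2}=h_n$. Differentiating $\Lambda_n$ and (11) gives
$$h_n\hat\sigma_n=\bar\partial\log\Lambda_n,\qquad h_n\hat d_n=\bar\partial\bar u_n,\qquad h_n\hat\sigma_n(\hat\sigma_n+u_n)=-\bar\partial u_n .$$
Linearizing the hatted (8) and multiplying by $h_{n+1}$, we obtain

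$$h_{n+1}\delta\hat\sigma_{n+1}-h_n\delta\hat\sigma_n=(\bar\partial\log\Lambda_{n+1})\,\delta\log\hat Z+\frac{\bar\partial\bar u_n\,\delta u_n-\bar\partial u_n\,\delta\bar u_n}{1+|u_n|^2}. \tag{15}$$

The terms $h_n\delta\hat\sigma_n$ vanish as $n\to\pm\infty$. By (12), $\log\Lambda_{n+1}=\beta+l_{n+1}-l_n$, where
$$l_n=\log\frac{1+|\sigma_n|^2}{|\partial\sigma_n|}=\log\frac{|y_n+a_n|^2+|1+b_ny_n|^2}{|y_n|\,|1-a_nb_n|}.$$
As $n\to\pm\infty$, $\bar\partial l_n\to\pm\frac12$. Hence $\sum\bar\partial\log\Lambda_n=1$, and summing (15) proves (14).

To invert $\Psi$ near a soliton, regard the hatted (8) as an equation for $\hat Z$ and the $\ell^2$ sequences $(\hat\sigma_n)_{n\le0}$ and $(1/\hat\sigma_n)_{n>0}$. Its linearization is a first-order recurrence. The multipliers are nonzero, and their moduli tend to $e^{-\beta}$ on the left and $e^{\beta}$ on the right. For any $\ell^2$ source it therefore has a unique $\ell^2$ solution on each half-line.

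Matching the two halves is one complex condition. It determines $\delta\hat Z$ uniquely, since the coefficient of $\delta\log\hat Z$ in the sum of (15) is $1$. The implicit function theorem thus gives $(\hat Z,\hat\sigma)$ as locally unique smooth functions of $u$. Then (11) determines $r$, and $y_0$ determines $\xi$ and $\theta$. ∎

### C. Equations of motion

First let $\gamma=\chi=0$. By uniqueness, $a_n$ and $1/b_n$ obey (10). Writing (10) as $\dot\sigma_n=c_0+c_1\sigma_n+c_2\sigma_n^2$, one finds $\dot y_n/y_n=c_1+c_2a_n+c_0b_n$. The limit $n\to-\infty$ gives $\dot Y_n/Y_n=2i\cosh(\beta+ik)$.

The field term in (2) generates boosts at the rate $-2\chi$. The last term is pulled back to the smooth vector field $W=(D\Psi)^{-1}V(\Psi)$. With $v=2\sinh\beta/\beta$, Eq. (2) therefore becomes exactly

$$\begin{aligned}
\dot\beta&=\gamma W_\beta,\qquad \dot k=-2\chi+\gamma W_k,\qquad \dot\xi=v\sin k+\gamma W_\xi,\\
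\dot\theta&=2\cosh\beta\cos k+kv\sin k-2\chi\xi+\gamma W_\theta,\\
\dot r&=i(1+|r|^2)\Delta r-2i\chi nr+\gamma W_r .
\end{aligned} \tag{16}$$

By compactness and the symmetries, $W$ and its first two derivatives are bounded for $\beta$ near $\beta_0$, $|k|\le2\pi$ and small $r$, uniformly in $\xi$ and $\theta$.

Put $\delta u=V(u)$ in (14). The right side is $-2i\bar\partial(M-N)$, which equals $-2i\bar\partial M$ by (13). Hence

$$W_\beta=-\partial_\theta M=O(\|r\|),\qquad W_k=\beta^{-1}\partial_\xi m(\beta,\xi)+O(\|r\|),\qquad W_\xi=O(\|r\|). \tag{17}$$

For the last relation, note that conjugation fixes $\xi$ and reverses $V$. So $W_\xi=0$ on real solitons, and by symmetry on all solitons.

The symmetries also give
$$f_n:=W_r(p,0)_n=e^{i\theta+ik(n-\xi)}F(\beta,n-\xi).$$
Since $f$ is smooth in $(k,\xi)$ with values in $\ell^2$, $F(\beta,\cdot)$ is a Schwartz function.

By (4), $r(0)$, $k(0)$, $\beta(0)-\beta_0$ and $\xi(0)-\xi_0$ are $O(\varepsilon)$. Equations (13) and (16) imply

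$$\beta(t)-\beta(0)=O(\varepsilon^2+\|r\|^2),\qquad \Big|\frac{d}{dt}N(r)\Big|\le C\varepsilon\|r\|,\qquad |\dot k|\le C\varepsilon. \tag{18}$$

Finally,

$$J(u)=2\sinh\beta\,e^{ik}+O(\|r\|^2). \tag{19}$$

The value at $r=0$ is a telescoping sum. To exclude a linear term, take $k=0$, $\gamma=\chi=0$, and let
$$L=2\cosh\beta-\Delta .$$
Then $z=e^{-i\theta}r$ obeys $\dot z=-iLz+O(\|z\|^3)$ while $\beta$, $\xi$ and $J$ are constant. The linear part of $J$ therefore annihilates the range of $iL$, which is all of $\ell^2$. Boosting gives (19) for every $k$.

## IV. Dynamics on the two sides of the threshold

Fix a margin $\eta>0$. The positive constants $c$ and $C$, and the required smallness of $\varepsilon$, depend only on $\beta_0,\xi_0,K_0,\eta$ unless stated otherwise.

### A. Bloch oscillations

**Theorem 1.** *Let $\chi\ge(\Theta+\eta)|\nu|$, with $\varepsilon$ small. For $0\le t\le\pi/(2\chi)$, every solution of (1), (4) satisfies*
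$$\|\psi(t)-Q(\beta_0,k(t),\xi(t),\theta(t))\|\le C\varepsilon^{1/5},\qquad k(t)=-2\chi t+O(\varepsilon^{1/5}),$$
$$\xi(t)=\xi_0-\frac{\sinh\beta_0}{\beta_0\chi}\Big[1-\cos2\chi t+O(\varepsilon^{1/5})\Big].$$

*Proof.* Here $\chi\ge c\varepsilon$. Write $v_0=v(\beta_0)$, and let $R$ be a large constant, fixed in Step 2.

*Step 1: escape.* Put $T=\sqrt\varepsilon\,t$ and $\kappa=k/\sqrt\varepsilon$. On bounded intervals of $T$, (18) gives $\|r\|+|k|=O(\sqrt\varepsilon)$. By (16) and (17),
$$\frac{d\xi}{dT}=v_0\kappa+O(\sqrt\varepsilon),\qquad \frac{d\kappa}{dT}=-\frac{U'(\xi)}{\beta_0\varepsilon}+O(\sqrt\varepsilon).$$
Without the error terms this system conserves $\kappa^2\sinh\beta_0+U/\varepsilon$. By (6), $U(\xi_0)-U(\xi_0-x)\ge c\varepsilon x$ for all $x\ge0$. Its solution starting at rest therefore moves left with $\kappa^2\ge c(\xi_0-\xi)$, which implies $\kappa\le-cT$. By Gronwall's inequality, the true solution has $k(t_1)\le-4R\sqrt\varepsilon$ at some time $t_1=O(\varepsilon^{-1/2})$.

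*Step 2: averaging the lattice force.* Let $t_2$ be the first later time at which $k$ leaves $(-\pi+2R\sqrt\varepsilon,\,-2R\sqrt\varepsilon)$ or $\|r\|$ reaches $\varepsilon^{1/6}$. On $[t_1,t_2]$ we have $|\sin k|\ge R\sqrt\varepsilon$. Define
$$\tilde k=k-\frac{\gamma m(\xi)}{\beta_0v_0\sin k}.$$
Equations (16)–(18) give

$$\dot{\tilde k}=-2\chi+O\big(\varepsilon\|r\|+\varepsilon^2/\sin^2k\big),\qquad |k-\tilde k|\le C\sqrt\varepsilon/R, \tag{20}$$

with constants independent of $R$. Choose $R$ so large that $\dot{\tilde k}\le-\chi$ and $|k-\tilde k|\le R\sqrt\varepsilon/2$. Then $t_2\le C/\varepsilon$, and $k$ cannot leave through the upper endpoint.

*Step 3: radiation.* We claim that there is $c_1>0$, independent of $\delta$ and $\varepsilon$, with the following property. If $\varepsilon^{1/5}\le\delta\le\varepsilon^{1/6}$ and $\|r(t_0)\|\le\delta$ for some $t_0\in[t_1,t_2]$, then $\|r\|<2\delta$ for $t_0\le t\le\min(t_2,t_0+c_1/\varepsilon)$.

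We work as long as $\|r\|\le2\delta$. Then $\beta-\beta_0=O(\delta^2)$ and
$$\frac{d}{dt}N(r)=2\gamma\operatorname{Re}\langle r,f\rangle+O(\varepsilon\delta^2).$$
Write $F(\beta_0,x)=\int\tilde F(s)e^{isx}ds$. The detuning between the mode $s$ of the moving source and the linear waves is
$$\Omega(k,s)=2\cosh\beta_0\cos k-sv_0\sin k-2\cos(k+s).$$
It has zeros, so we use the regularized response
$$G_n=e^{i\theta+ik(n-\xi)}g(k,n-\xi),\qquad g(k,x)=\int\frac{\tilde F(s)\,e^{isx}}{\delta^2+i\Omega(k,s)}\,ds .$$
Let $A(k)=\|g(k,\cdot)\|_{H^2}$. Plancherel's theorem gives $A\le C\delta^{-2}$ and $\|xg\|_{H^1}+\|\partial_kg\|_{H^1}\le C\delta^{-4}$. The $\ell^2$ norm of a function sampled on $\mathbb Z-\xi$ is at most $C$ times its $H^1$ norm. Differentiating $G$ along (16) therefore yields
$$\|\dot G-i(\Delta-2\chi n)G-f\|\le C(\delta^2+\delta^2A+\varepsilon\delta^{-4}).$$
Also $\|\dot r-i(\Delta-2\chi n)r\|\le C(\delta^3+\varepsilon)$. Since $\Delta-2\chi n$ is self-adjoint and $\varepsilon\le\delta^5$,

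$$\frac{d}{dt}\Big[N(r)-2\gamma\operatorname{Re}\langle r,G\rangle\Big]=O\big(\varepsilon\delta^2+\varepsilon\delta^3A(k)\big). \tag{21}$$

The key point is that the field sweeps the soliton through every resonance. For fixed $s$, $\Omega$ is a linear combination of $\cos k$ and $\sin k$, and the coefficient of $\cos k$ is $2(\cosh\beta_0-\cos s)\ge c$. Thus $|\Omega|\ge c\,|\sin(k-k_s)|$ for some $k_s$. Using $|k-\tilde k|\le\delta^2$ and $\dot{\tilde k}\le-\chi$, we get
$$\int\frac{dt}{\delta^4+\Omega^2}\le\frac C\varepsilon\int_0^{2\pi}\frac{d\tilde k}{\delta^4+\sin^2(\tilde k-k_s)}\le\frac{C}{\varepsilon\delta^2},$$
uniformly in $s$. Hence $\int A^2dt\le C/(\varepsilon\delta^2)$. On an interval of length at most $c_1/\varepsilon$, Cauchy–Schwarz gives $\int A\,dt\le C\sqrt{c_1}/(\varepsilon\delta)$.

The correction $\gamma\langle r,G\rangle$ is $O(\delta^4)$, so integrating (21) gives
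$$\|r\|^2\le\delta^2\big(1+C\delta^2+Cc_1+C\sqrt{c_1}\big).$$
This is below $4\delta^2$ for small $c_1$, which proves the claim.

*Step 4: conclusion.* A bounded number of applications of the claim gives $\|r\|\le C\varepsilon^{1/5}$ up to $t_2$. Hence $k(t_2)=-\pi+2R\sqrt\varepsilon$.

Changing variables to $\tilde k$ shows that $\int_{t_1}^{t_2}\varepsilon^2\sin^{-2}k\,dt=O(\sqrt\varepsilon)$. So (20) and Step 1 give $k=-2\chi t+O(\varepsilon^{1/5})$ on $[0,t_2]$. In particular $t_2=\pi/(2\chi)+O(\varepsilon^{-4/5})$, and (18) extends both bounds to $\pi/(2\chi)$. Integrating the equation for $\xi$ finishes the proof. ∎

### B. Freezing of the Bloch oscillations

**Theorem 2.** *Let $0\le\chi\le(\Theta-\eta)|\nu|$, with $\varepsilon$ small. There is an interval $I\ni\xi_0$ of length one such that, for $0\le t\le c\,\varepsilon^{-2}$, every solution of (1), (4) satisfies*
$$\xi(t)\in I,\qquad |k(t)|\le C\sqrt\varepsilon,\qquad \|\psi(t)-Q(\beta_0,k(t),\xi(t),\theta(t))\|\le C\varepsilon .$$

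At a fixed ratio $\chi/|\nu|>0$, this time covers a number of Bloch periods of order $1/\varepsilon$.

*Proof.* By periodicity of $m$, there is $x_*\in(0,1)$ at which the quotient in (6) is at least $\Theta-\eta/2$. Let $I=[\xi_0-x_*,\,\xi_0-x_*+1]$. Since $U(\xi+1)\ge U(\xi)$,

$$U\ge U(\xi_0)+c\varepsilon\quad\text{at both ends of }I. \tag{22}$$

We work on the maximal subinterval of $[0,c_2\varepsilon^{-2}]$, starting at $0$, on which

$$\xi\in I,\qquad |k|\le K_1\sqrt\varepsilon,\qquad \|r\|\le K_1\varepsilon. \tag{23}$$

In this proof the $O$-symbols may depend on $K_1$, whereas $C_0$ does not.

*Step 1: energy.* By (17)–(19), $M=m(\xi)+O(\varepsilon)$ and
$$\operatorname{Re}J=2\sinh\beta(0)\cos k+O(\varepsilon^2),\qquad \operatorname{Im}J=\beta(0)\dot\xi+O(\varepsilon^2).$$
Integrating (3) gives

$$2\sinh\beta_0\,(1-\cos k)+U(\xi)-U(\xi_0)=O(\varepsilon^2+\varepsilon^3t). \tag{24}$$

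It remains to show that the radiation stays of size $\varepsilon$.

*Step 2: the radiation bound to the soliton.* Let $q=(\beta,k,\xi)$ and $z=e^{-i\theta}r$. Evaluate $f(q)$ and the real-linear operator $W_1(q)=D_rW_r$ at $\theta=0$, $r=0$. Equations (16) and (17) give
$$\dot z=-iLz+\gamma f+\mathcal Rz+O(\varepsilon^3),\qquad \mathcal R=-i(2\chi n+\varpi)+\gamma W_1,$$
where
$$\varpi(q)=2\cosh\beta\,(\cos k-1)+kv\sin k-2\chi\xi+\gamma W_\theta|_{r=0}$$
is real. Up to an error $O(\varepsilon^2)$, $\dot q$ is the vector field
$$\mathcal D=v\sin k\,\partial_\xi+\big(\gamma\beta^{-1}\partial_\xi m-2\chi\big)\partial_k .$$

Say that a sequence-valued function of $q$ has *order $j$* if it and all its derivatives in $(\beta,k/\sqrt\varepsilon,\xi)$ are $O(\varepsilon^j)$, in every polynomially weighted $\ell^2$ norm, on the region (23). Then $\gamma f$ has order $1$. The operator $L^{-1}$ preserves the order, $\mathcal D$ raises it by $\frac12$, and $\mathcal R$ raises it by $1$.

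The last statement needs $W_1$ to preserve rapid decay. This follows by differentiating the boost relation
$$e^{is(n-\xi)}W_1(\beta,k,\xi)=W_1(\beta,k+s,\xi)\,e^{is(n-\xi)}$$
in $s$, after applying it to a rapidly decaying sequence.

Now define
$$G_0=(iL)^{-1}\gamma f,\qquad G_{j+1}=(iL)^{-1}(\mathcal R-\mathcal D)G_j,\qquad G=G_0+G_1+G_2+G_3 .$$
The term $G_j$ has order $1+j/2$. Also $\nabla_qG=O(\varepsilon)$, directly for $G_0$ and by the order bounds for the other terms. The sum telescopes:
$$-iLG+\gamma f+(\mathcal R-\mathcal D)G=(\mathcal R-\mathcal D)G_3=O(\varepsilon^3).$$
Hence $\rho=z-G(q)$, which is $O(\varepsilon)$, satisfies

$$\dot\rho=(-iL+\mathcal R)\rho+O(\varepsilon^3),\qquad \frac{d}{dt}\|\rho\|^2=2\gamma\operatorname{Re}\langle\rho,W_1\rho\rangle+O(\varepsilon^4). \tag{25}$$

*Step 3: the free radiation.* The field $V$ conserves $N(u)$. By (13) and (17), the derivative of $N(r)$ along $W$ is therefore $2\partial_\theta M$. Its quadratic part is $2\operatorname{Re}\langle z,W_1z\rangle$.

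The function $M$ depends on $(\theta,r)$ only through $z$, so $\partial_\theta$ removes its terms of type $\bar z_nz_l$. Consequently
$$2\gamma\operatorname{Re}\langle\rho,W_1\rho\rangle=\operatorname{Re}B(\rho,\rho),\qquad B(\rho,\rho)=\sum_{n,l}B_{nl}(q)\rho_n\rho_l ,$$
with $B$ a bounded symmetric complex-bilinear form.

Boost symmetry gives $B_{nl}(\beta,k,\xi)=e^{-ik(n+l-2\xi)}B_{nl}(\beta,0,\xi)$. By smoothness in $k$, every matrix $(n+l)^jB_{nl}$ has operator norm $O(\varepsilon)$. Define the order of a form as in Step 2, using these weighted operator norms. Then $B$ has order $1$.

The operator $\mathcal LB=LB+BL$ equals $4\cosh\beta$ minus four index shifts. It is inverted by a geometrically convergent Neumann series, which preserves the order. Set
$$B_0=(i\mathcal L)^{-1}B,\qquad B_1=(i\mathcal L)^{-1}\mathcal DB_0 .$$
The field acts on these forms by the factor $-2i\chi(n+l)$, so (25) gives
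$$\frac{d}{dt}B_j(\rho,\rho)=(-i\mathcal LB_j+\mathcal DB_j)(\rho,\rho)+O(\varepsilon^4).$$
Since $\mathcal DB_1$ has order $2$,
$$\frac{d}{dt}\Big[\|\rho\|^2+\operatorname{Re}(B_0+B_1)(\rho,\rho)\Big]=O(\varepsilon^4).$$
The added term is $O(\varepsilon^3)$, and $\|r(0)\|+\|G_0\|\le C_0\varepsilon$. After enlarging $C_0$,

$$\|r(t)\|\le C_0\varepsilon+O\big(\varepsilon^{3/2}+\varepsilon^2\sqrt t\,\big). \tag{26}$$

*Step 4: conclusion.* Equation (24) gives $k^2\le C_0^2\varepsilon+O(\varepsilon^2+c_2\varepsilon)$. Choose $K_1=2C_0$, then $c_2$ small, then $\varepsilon$ small. This bound and (26) make the last two inequalities in (23) strict. By (22) and (24), $\xi$ cannot reach an end of $I$. Hence (23) holds up to $c_2\varepsilon^{-2}$. ∎

### C. Permanently frozen states

The potential $U$ has local minima up to the static threshold
$$\Theta_*=\max_\xi\frac{|m'(\xi)|}{2\beta_0}.$$
The quotient in (6) is an average of $\pm m'/(2\beta_0)$, so $\Theta\le\Theta_*$. The inequality is strict for a soliton released on a site or midway between sites.

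**Theorem 3.** *Fix $\chi/|\nu|\in(0,\Theta_*)$. For all sufficiently small $\varepsilon$, Eq. (1) has an exact solution $\psi_n=e^{i\omega t}\Phi_n$ with $\|\Phi-Q(\beta_0,0,\xi_*,0)\|=O(\varepsilon)$, where $\xi_*$ is a local minimum of $U$.*

*Proof.* Constants may now depend on the fixed ratio. Put $\lambda=\chi/\gamma$.

The function $(\operatorname{sn}^2)''=2-4(1+\mu^2)\operatorname{sn}^2+6\mu^2\operatorname{sn}^4$ vanishes for exactly one value of $\operatorname{sn}^2\in[0,1]$. By (5), $m''$ thus vanishes only at the global extrema of the odd function $m'$. So $m'=2\beta_0\lambda$ has a simple root $\xi_*\in[0,1]$ at which $U''>0$.

Let $\omega=2\cosh\beta-2\gamma$. For real $\phi$, $u=e^{i\omega t}\phi$ solves (2) if and only if
$$\mathcal F(\phi):=\Delta\phi+2\gamma\phi-\frac{(2\cosh\beta+2\chi n)\phi}{1+\phi^2}=0 .$$
Choose $\beta=\beta_0+O(\varepsilon)$ so that $\omega$ is an odd multiple of $\chi$. The spectrum of $\Delta-2\chi n$ is the Wannier–Stark ladder $2\chi\mathbb Z$. Hence $H_\infty=\Delta-2\chi n-\omega$ has an inverse of norm $1/\chi$.

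*Approximate solution.* At $\gamma=\chi=0$, $Q=Q(\beta,0,\xi,0)$ solves $\mathcal F=0$. The linearization $H_0$ there is $-L$ plus an exponentially decaying potential. It is self-adjoint and Fredholm. By constancy of the Wronskian, its kernel is spanned by $Q'=\partial_\xi Q$. Its inverse on the orthogonal complement preserves rapid decay.

The sequence $\log(1+Q_n^2)$ is the second difference of $\log\cosh\beta(n-\xi)$, so $\sum n\log(1+Q_n^2)=2\beta\xi$. It follows that $\langle Q',\mathcal F(Q)\rangle=\gamma(\partial_\xi m-2\beta\lambda)$.

Solving order by order on the complement of $Q'$ gives a rapidly decaying $\phi=Q+\gamma\phi_1+\gamma^2\phi_2+\gamma^3\phi_3$ with
$$\mathcal F(\phi)=\gamma\alpha(\xi)Q'+O(\varepsilon^4),\qquad \alpha=\frac{\partial_\xi m-2\beta\lambda}{\|Q'\|^2}+O(\varepsilon).$$
Both relations may be differentiated in $\xi$. Fix $\xi=\xi_*+O(\varepsilon)$ at the simple zero of $\alpha$. Then $\mathcal F(\phi)=O(\varepsilon^4)$, and the self-adjoint operator $H=\mathcal F'(\phi)$ satisfies

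$$H\partial_\xi\phi=\gamma\alpha'Q'+O(\varepsilon^4),\qquad |\alpha'|\ge c. \tag{27}$$

*Bound on the inverse.* Take $g$ in the domain of $H$ and put $e=\|Hg\|$. Pairing (27) with $g$ gives $|\langle Q',g\rangle|\le C(e/\varepsilon+\varepsilon^3\|g\|)$.

Choose smooth compactly supported functions $\zeta_0,\zeta_1,\zeta_2$ of $\sqrt\varepsilon\,n$. Let $\zeta_0=1$ near $0$, $\zeta_1=1$ near $\operatorname{supp}\zeta_0'$, and $\zeta_2=1$ near $\operatorname{supp}\zeta_1$, with $0\notin\operatorname{supp}\zeta_2$. Their commutators with $\Delta$ are $O(\sqrt\varepsilon)$.

- On $\operatorname{supp}\zeta_0$, $H=H_0+O(\sqrt\varepsilon)$. With the bound on $\langle Q',g\rangle$, this gives $\|\zeta_0g\|\le C(e/\varepsilon+\sqrt\varepsilon\|g\|)$.
- On $\operatorname{supp}\zeta_2$, $H=-L+O(\sqrt\varepsilon)$. This gives first $\|\zeta_2g\|\le C(e+\sqrt\varepsilon\|g\|)$ and then $\|\zeta_1g\|\le C(e+\varepsilon\|g\|)$.
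- On $\operatorname{supp}(1-\zeta_0)$, $H=H_\infty+O(\varepsilon^2)$. This gives $\chi\|(1-\zeta_0)g\|\le C(e+\sqrt\varepsilon\|\zeta_1g\|+\varepsilon^2\|g\|)$.

Together these give $\|g\|\le C(e/\varepsilon+\sqrt\varepsilon\|g\|)$. As $H$ is self-adjoint, it is invertible with $\|H^{-1}\|\le C/\varepsilon$.

*Exact solution.* Since $H+2\chi n$ is uniformly bounded, $H^{-1}$ also has norm $O(1/\varepsilon)$ from $\ell^2$ into the space with norm $\|g\|+\|\chi ng\|$. From that space to $\ell^2$, $\mathcal F$ has a uniformly bounded second derivative. Hence $g\mapsto g-H^{-1}\mathcal F(\phi+g)$ is a contraction on a ball of radius $C\varepsilon^3$. Its fixed point gives $\Phi=(\phi+g)/\sqrt{1-\nu}$. ∎

## V. Conclusions

The freezing reported in [5] is a property of the full GDNLS equation, radiation included. As ν and χ tend to zero, the transition occurs at $\chi/|\nu|=\Theta$. Across this value the excursion of the soliton jumps from at most one lattice spacing to the full Bloch length $2\sinh\beta_0/(\beta_0\chi)$.

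Freezing occurs for solitons of every width. The limits of (7) are
$$\Theta\sim\frac{8\pi^3}{\beta_0}\,e^{-\pi^2/\beta_0}\max_{y>0}\frac{\sin^2y}{y}\quad(\beta_0\to0),\qquad
\Theta\sim\sinh^2\beta_0\,\max_{y>0}\frac{\tanh^2y}{2y}\quad(\beta_0\to\infty).$$
The threshold is set by the dynamics and not by the disappearance of pinned states. In the window $\Theta<\chi/|\nu|<\Theta_*$ permanently frozen solutions exist, yet the released soliton escapes.

The results are asymptotic at fixed width, and we have not computed how small ε must be. They therefore make no quantitative claim about the parameter values simulated in [5]. Two questions remain open: whether the data (4) stay frozen beyond times of order $\varepsilon^{-2}$, and whether a free soliton can be recaptured at the far turning point, where Theorem 1 ends.
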